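\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\title{Stability Through Exact Mode Comparison:\\ Non-Uniqueness of Stable Shapes in the Canham Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that genus, area and volume do not determine the stable shape of a membrane in the Canham model. For every sufficiently small reduced volume we construct an embedded torus that is a strict local minimizer of the bending energy, against perturbations with no assumed symmetry, and is not a global minimizer. The energies of these tori are unbounded. The proof rests on an exact identity between the Fourier modes of the second variation. For any critical torus of revolution without umbilics, we also reduce stability in the first mode to a Hill equation. Uniqueness of global minimizers is not settled here.
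\end{abstract}

\section{Introduction}

Canham~\cite{Canham} proposed that a closed membrane $S\subset\mathbb{R}^3$ of given genus, area $A$ and enclosed volume $V$ takes a shape minimizing the Willmore energy $W(S)=\int_S H^2\,dA$, where $H$ is the mean curvature. After scaling, the only parameter left is the \emph{reduced volume}
\[ v(S)=6\sqrt{\pi}\,V/A^{3/2}\in(0,1]. \]
The Clifford torus of revolution has reduced volume $\tau=3/(2^{5/4}\sqrt\pi)$. For $v\in[\tau,1)$ the minimizing torus is unique up to similarity. This follows from the solution of the Willmore conjecture~\cite{MN}, a reduction by Yu and Chen~\cite{YC}, and a positivity theorem of Melczer and Mezzarobba~\cite{MM}; see also~\cite{BY}. For the other values of $v$, the following was proposed.

\begin{conjecture}[Yu and Chen~\cite{YC}, genus one]\label{conj}
For each $v\in(0,\tau]$, the minimizing torus is unique up to similarity and is a surface of revolution.
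\end{conjecture}

The motivation given in~\cite{MM} for this question is that observed membrane shapes seem to be unique. A membrane can, however, come to rest in any \emph{local} minimizer. For the model to predict one shape, local minimizers would have to be unique too. Our main result shows that they are not.

Call a smooth embedded surface $S$ a \emph{strict local minimizer} if every surface $S'$ that is sufficiently $C^2$-close to $S$, has $v(S')=v(S)$, and is not similar to $S$, satisfies $W(S')>W(S)$. No symmetry is required of $S'$.

\begin{theorem}\label{thm:main}
There exists $v_0>0$ such that, for each $v\in(0,v_0)$, some embedded torus of revolution $T_v$ of reduced volume $v$ is a strict local minimizer and satisfies
\[ W(T_v)=\frac{9\pi}{4v^2}+O(v^2). \]
\end{theorem}

We compare these tori with the global minimizers.

\begin{proposition}[\cite{KMR,MS,Scharrer}; see also~\cite{KM}]\label{prop:global}
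For each $v\in(0,1)$, the infimum of $W$ over smooth embedded tori of reduced volume $v$ is attained, and it is less than $8\pi$.
\end{proposition}

Since $W(T_v)>8\pi$ for small $v$, we obtain the following.

\begin{corollary}
For all sufficiently small $v$, the genus one Canham model has at least two local minimizers that are not similar. The energies of embedded strict local minimizers of genus one admit no upper bound.
\end{corollary}

This falls short of deciding Conjecture~\ref{conj}, which concerns global minimizers only. Remark~\ref{rem:gap} describes what is missing.

The torus $T_v$ is nearly a tube of radius $1$ around a circle of large radius $R$. The main difficulty is its stability. The second variation has eigenvalues of order $R^{-4}$, while its coefficients differ from those of a cylinder at order $R^{-1}$. We avoid a fourth-order expansion by comparing every Fourier mode exactly with the first one, whose kernel is known from rigid motions. The first mode itself has an exact description on all umbilic-free critical tori of revolution, thin or not (Theorem~\ref{thm:hill}).

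\subsection{A Short History of Toroidal Vesicles}

The shape equation and its linearization at a cylinder are due to Ou-Yang and Helfrich~\cite{OH}. The work closest to ours is that of Seifert~\cite{Seifert} and of J\"ulicher, Seifert and Lipowsky~\cite{JSL}. They found branches of critical tori of revolution numerically, including one with nearly circular cross-section, and tested them against symmetry-breaking conformal transformations. The shapes in Theorem~\ref{thm:main} were thus predicted there. Our contribution is to prove that they exist and are stable against all perturbations.

Weiner~\cite{Weiner} proved stability of the Clifford torus for the unconstrained energy. The existence results in Proposition~\ref{prop:global} rely on energies below $8\pi$, and we know of no earlier proof that the model has stable embedded tori above that level. Constructing solutions as perturbed thin tubes is a familiar idea, used for instance by Mazzeo and Pacard~\cite{MP} for constant mean curvature. The hyperbolic variables of Section~\ref{sec:hill} follow Langer and Singer~\cite{LS}; see Tu~\cite{Tu} for their use with first integrals of the shape equation.

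\section{The Shape Equation and Thin Solutions}

We use the outer normal, with signs such that spheres have positive principal curvatures $k_1,k_2$, and write $h=k_1+k_2=2H$. For constants $\sigma$ and $p$, the first variation of
\[ \mL=2W-\sigma A+pV \]
under a normal displacement $f$ is $-\int_S\mE f\,dA$, where
\begin{equation}\label{eq:shape}
\mE=\Delta h+\tfrac12h(k_1-k_2)^2+\sigma h-p .
\end{equation}
We call $S$ \emph{critical} if $\mE=0$ for some $\sigma$ and $p$.

A torus of revolution has a profile curve $(r,z)$ in the half-plane $r>0$. We orient it counterclockwise, let $\Omega$ be the region it bounds, and use dots for derivatives in arclength $s$. Put $c=\dot r$ and $b=\dot z$, so that the outer normal is $(b,-c)$. Taking $k_1$ to be the curvature of the profile,
\begin{equation}\label{eq:frame}
\dot b=k_1c,\qquad \dot c=-k_1b,\qquad k_2=\frac br,\qquad
\Delta=\partial_s^2+\frac cr\,\partial_s+\frac1{r^2}\,\partial_\theta^2 .
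\end{equation}

\begin{example}
Let $r+iz=R+e^{it}$ and $\eps=1/R$. Then $k_1=1$, $k_2=1-R/r$ and $\Delta h=-R(1+R\cos t)/r^3$, so
\begin{equation}\label{eq:circle}
\begin{split}
\mE&=\frac{R^3/2-R}{r^3}+\sigma\Bigl(2-\frac Rr\Bigr)-p\\
&=\bigl(\tfrac12+\sigma-p\bigr)+\bigl(\sigma-\tfrac32\bigr)\eps\cos t+\eps^2\bigl((3-\sigma)\cos^2t-1\bigr)+O(\eps^3).
\end{split}
\end{equation}
For $\sigma=3/2$ and $p=2$, the circular torus is therefore critical up to an error $O(\eps^2)$.
\end{example}

We correct this error by deforming the circle.

\begin{proposition}[Existence]\label{prop:exist}
For all small $\eps=1/R>0$ there is a smooth critical torus $S_\eps$ with profile $r+iz=R+(1+w(t))e^{it}$, where
\begin{equation}\label{eq:expansion}
w=\tfrac14\eps^2\cos2t+O(\eps^3)\ \text{ in } C^4,\qquad
\sigma=\tfrac32-\tfrac34\eps^2+O(\eps^3),\qquad p=2-\eps^2+O(\eps^3).
\end{equation}
Its reduced volume $v$ takes every sufficiently small positive value, and $W(S_\eps)=9\pi/(4v^2)+O(v^2)$.
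\end{proposition}

\begin{proof}
Let $w$ range over the even $2\pi$-periodic functions of class $C^{4,1/2}$ that are orthogonal to $1$ and $\cos t$. The radius $R$ enters~\eqref{eq:shape} only through
\[ 1/r=\eps/\bigl(1+\eps(1+w)\cos t\bigr). \]
Hence $\mE$ is an analytic function of $(w,\sigma,p,\eps)$ near the base point $(0,\frac32,2,0)$, with values in the even functions of class $C^{0,1/2}$. The scalar
\[ \Phi=\int\Bigl(\frac{k_1^2-k_2^2}{2}-\sigma\Bigr)ds+p\,|\Omega| \]
is analytic as well, and for $w=0$ it equals $\pi(1-2\sigma+p-\eps^2/2)+O(\eps^3)$. Let $\Pi$ remove the $\cos t$ term of a Fourier series. We solve
\begin{equation}\label{eq:system}
\Pi\mE=0,\qquad\Phi=0 .
\end{equation}

When $\eps=0$ we have $\mE=\ddot k_1+k_1^3/2+\sigma k_1-p$, and the linearization of $k_1$ is $-w''-w$. At the base point, the derivative of $\mE$ in $w$ thus multiplies $\cos nt$ by $(n^2-1)(3-n^2)$, which is non-zero for $n\geq2$. The derivative of $\Phi$ in $w$ is a multiple of $\int w\,dt$, so it vanishes. The mean of $\mE$ and the quantity $\Phi/\pi$ have independent gradients $(1,-1)$ and $(-2,1)$ in $(\sigma,p)$. The implicit function theorem therefore gives a solution of~\eqref{eq:system} that is analytic in $\eps$.

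By~\eqref{eq:circle} this solution has no term linear in $\eps$. Its coefficients of $\eps^2$ have the form $w_2\cos2t$, $\sigma_2$, $p_2$, with
\[ -3w_2+\tfrac34=0,\qquad \sigma_2-p_2-\tfrac14=0,\qquad -2\sigma_2+p_2-\tfrac12=0 . \]
This gives~\eqref{eq:expansion}.

We now know that $\mE=\lambda\cos t$ for some constant $\lambda$. Differentiate
\[ \frac{\mL}{2\pi}=\int\Bigl(\frac{rk_1^2}{2}+k_1b+\frac{b^2}{2r}-\sigma r\Bigr)ds+p\iint_\Omega r\,dr\,dz \]
along the translation of the profile in the $r$ direction, whose normal component is $b$. The result is
\[ 0=\Phi=-\int\mE\,b\,r\,ds=-\lambda\pi R\,(1+O(\eps)). \]
Hence $\lambda=0$ and $S_\eps$ is critical. It is smooth because $w$ solves a regular ordinary differential equation.

Since $w=O(\eps^2)$ has mean zero, $A=4\pi^2R(1+O(\eps^3))$ and $V=2\pi^2R(1+O(\eps^3))$. Thus $v$ is continuous in $\eps$ and $v^2=\frac{9\eps}{4\pi}(1+O(\eps^3))$. Finally, $W=\frac\pi2\int(rk_1^2+b^2/r)\,ds=\pi^2R+O(\eps)$.
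\end{proof}

From now on we dilate $S_\eps$ by a factor $1+O(\eps^4)$ so that its profile has length $2\pi$, and we measure $s$ from the outer equator. Then $s=t+O(\eps^2)$ and
\begin{equation}\label{eq:data}
\begin{gathered}
r+iz=R+e^{is}+O(\eps^2),\qquad b=\cos s+O(\eps^2),\qquad c=-\sin s+O(\eps^2),\\
k_1=1+\tfrac34\eps^2\cos2s+O(\eps^3),\qquad
\tfrac12k_1^2+\sigma=2-\tfrac34\eps^2(1-\cos2s)+O(\eps^3),
\end{gathered}
\end{equation}
with all errors measured in $C^2$.

\section{Complete Stability}

At a critical surface, the second variation of $\mL$ is $Q(f)=\int_S fLf\,dA$, where $L$ is the self-adjoint operator~\eqref{eq:L} of the appendix. On a torus of revolution, $L$ acts on $f(s)\cos m\theta$ and on $f(s)\sin m\theta$ through one ordinary differential operator $L_m$. These modes are mutually orthogonal for $Q$. We substitute $f=\sqrt r\,y$ and set
\[ q_m(y)=\int f\,(L_mf)\,r\,ds . \]
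In this variable the dependence on $m$ is simple.

\begin{proposition}[Mode Comparison]\label{prop:compare}
On any critical torus of revolution, for all $m\geq0$ and with $\nu=m^2-1$,
\begin{equation}\label{eq:compare}
q_m=q_1+\nu B_\nu,\qquad
B_\nu(y)=\int\Bigl[2\dot y^2-\bigl(\tfrac12k_1^2+\sigma\bigr)y^2+\frac{\nu-\frac12}{r^2}\,y^2\Bigr]ds .
\end{equation}
\end{proposition}
\begin{proof}
See Section~\ref{sec:compare}.
\end{proof}

Call $f\in H^2(S)$ \emph{admissible} if it is orthogonal in $L^2(S)$ to $1$, to $h$, and to the normal components of all infinitesimal rigid motions. The first two conditions say that $f$ preserves volume and area to first order.

\begin{proposition}\label{prop:coercive}
For each small $\eps>0$ there exists $\gamma>0$ such that $Q(f)\geq\gamma\|f\|_{H^2}^2$ for all admissible $f$ on $S_\eps$.
\end{proposition}
\begin{proof}
Sum the bounds of Propositions~\ref{prop:low}, \ref{prop:long} and~\ref{prop:short} in Section~\ref{sec:bounds} over the Fourier modes. For fixed $\eps$ the last of these covers all but finitely many $m$. The quantity $\|y\|_{H^2}^2+m^4\|y\|_{L^2}^2$ that it controls is equivalent, uniformly in $m$, to the squared $H^2(S_\eps)$ norm of the mode.
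\end{proof}

The main theorem follows by the usual second-order argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_v$ be a torus $S=S_\eps$ of reduced volume $v$, and let $S'$ be $C^2$-close to $S$ with $v(S')=v$. A dilation close to the identity gives $S'$ the same area as $S$, hence the same volume. By the implicit function theorem, a small rigid motion then makes $S'$ the normal graph of a $C^2$-small function $f$ orthogonal to the normal components of rigid motions.

Equality of volumes and areas shows that $\int f\,dA$ and $\int hf\,dA$ are $O(\|f\|_{H^1}^2)$. Admissibility consists of finitely many linear conditions, so $f$ is within $O(\|f\|_{H^1}^2)$ of an admissible function in $H^2$. Since $\mL$ is the integral of a smooth function of the $2$-jet of $f$, Taylor's formula and Proposition~\ref{prop:coercive} give
\[ 2W(S')-2W(S)=\mL(S')-\mL(S)=\tfrac12Q(f)+O\bigl(\|f\|_{C^2}\|f\|_{H^2}^2\bigr)\geq\tfrac14\gamma\|f\|_{H^2}^2 \]
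once $\|f\|_{C^2}$ is small. The right side is positive unless $S'$ is similar to $S$. The energy of $T_v$ was computed in Proposition~\ref{prop:exist}.
\end{proof}

\subsection{Comparing the Fourier Modes}\label{sec:compare}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
In mode $m$ we have $\Delta=\Delta_0-m^2/r^2$, where $\Delta_0=\partial_s^2+(c/r)\partial_s$, and
\[ \langle\II,\nabla^2f\rangle=k_1\ddot f+k_2\Bigl(\frac cr\dot f-\frac{m^2}{r^2}f\Bigr). \]
The second line of~\eqref{eq:L} does not depend on $m$, because $\nabla h$ is tangent to the meridians. Therefore
\[ L_mf=L_0f-m^2\Bigl[\Delta_0\Bigl(\frac f{r^2}\Bigr)+\frac{\Delta_0f}{r^2}+\frac{Uf}{r^2}\Bigr]+\frac{m^4}{r^4}f, \]
where
\[ U=2|\II|^2-\tfrac32h^2+\sigma+2hk_2=\tfrac12k_1^2-k_1k_2+\tfrac52k_2^2+\sigma . \]
By~\eqref{eq:frame}, the derivative of $c/r$ is $-k_1k_2-c^2/r^2$. With $f=\sqrt r\,y$, two integrations by parts give
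\begin{align*}
-\int f\Bigl[\Delta_0\Bigl(\frac f{r^2}\Bigr)+\frac{\Delta_0f}{r^2}\Bigr]r\,ds
&=2\int\Bigl(\dot y+\frac{cy}{2r}\Bigr)\Bigl(\dot y-\frac{3cy}{2r}\Bigr)ds\\
&=\int\Bigl[2\dot y^2-\Bigl(k_1k_2+\frac{5c^2}{2r^2}\Bigr)y^2\Bigr]ds .
\end{align*}
When we subtract $\int Uy^2\,ds$, the terms in $k_1k_2$ cancel, and $k_2^2+c^2/r^2=1/r^2$. Hence
\[ q_m(y)=q_0(y)+m^2\int\Bigl[2\dot y^2-\Bigl(\tfrac12k_1^2+\sigma+\frac5{2r^2}\Bigr)y^2\Bigr]ds+m^4\int\frac{y^2}{r^2}\,ds . \]
Subtracting the case $m=1$ yields~\eqref{eq:compare}.
\end{proof}

\subsection{Lower-Bounding the Second Variation}\label{sec:bounds}

We return to $S_\eps$. In this subsection $\|\cdot\|$ is the norm of $L^2(ds)$, and all constants are independent of $m$ and of small $\eps$.

By~\eqref{eq:data} and~\eqref{eq:L}, the coefficients of $L_0$ are within $O(\eps)$ of those of $(\partial_s^2+1)(\partial_s^2+3)$. Also $q_1-q_0=B_{-1}$ is uniformly bounded on $H^1$. Hence, for $m=0$ and $m=1$,
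\begin{equation}\label{eq:limit}
\eps^2q_m(y)=2\pi\sum_{n\in\mathbb Z}(n^2-1)(n^2-3)|\hat y_n|^2+O(\eps)\|y\|_{H^2}^2,
\end{equation}
where $\hat y_n$ are the Fourier coefficients of $y$. The symbol is positive unless $n=\pm1$, so there exists $c_0>0$ with
\begin{equation}\label{eq:gap}
\eps^2q_m(g)\geq c_0\|g\|_{H^2}^2\qquad\text{for $m\in\{0,1\}$ and $g\perp\cos s,\ \sin s$.}
\end{equation}

A horizontal translation has normal component $b\cos\theta$, and a rotation about a horizontal axis has normal component $(zb+rc)\cos\theta$. Both lie in the kernel of $L$. Since $zb+(r-R)c=O(\eps^2)$, the kernel of $q_1$ contains
\begin{equation}\label{eq:kernel}
\begin{aligned}
y_1&=b\sqrt{R/r}&&=\cos s-\tfrac14\eps(1+\cos2s)+O(\eps^2),\\
y_2&=-(zb+rc)/\sqrt{Rr}&&=\sin s-\tfrac14\eps\sin2s+O(\eps^2).
\end{aligned}
\end{equation}
Every $y\in H^2$ thus has a unique decomposition
\begin{equation}\label{eq:split}
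y=y_*+g,\qquad y_*=\alpha_1y_1+\alpha_2y_2,\qquad g\perp\cos s,\ \sin s,
\end{equation}
and $q_1(y)=q_1(g)$ holds exactly.

\subsubsection{The Modes Containing Rigid Motions}

\begin{proposition}\label{prop:low}
For each small $\eps$, the form $Q$ is coercive in $H^2$ on the admissible functions of modes $0$ and $1$.
\end{proposition}
\begin{proof}
For $m=1$, equations~\eqref{eq:gap} and~\eqref{eq:split} show that $q_1$ is coercive modulo the span of $y_1$ and $y_2$. Admissible functions lie in a closed complement of this span.

For $m=0$, admissibility of $f=\sqrt r\,y$ gives
\[ \int fr\,ds=0,\qquad \int f\bigl(r(k_1-1)+b\bigr)ds=0,\qquad\int f\,c\,r\,ds=0 . \]
These express orthogonality to $1$, to $h-1$ and to vertical translation. Since $r(k_1-1)=O(\eps)$, they force $\hat y_0$ and $\hat y_{\pm1}$ to be $O(\eps)\|y\|$. Coercivity then follows from~\eqref{eq:limit}.
\end{proof}

\subsubsection{Long Waves}

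For $m\geq2$ put $\xi=\eps\sqrt\nu$, which is essentially the wave number along the tube. Note that $\eps\leq\xi$. The small eigenvalues of $L$ are governed by the following computation.

\begin{lemma}\label{lem:ring}
For $\nu\geq3$ and $y_*=\alpha_1y_1+\alpha_2y_2$,
\[ B_\nu(y_*)=\pi\eps^2\bigl(\nu\alpha_1^2+(\nu+1)\alpha_2^2\bigr)+O(\nu\eps^3)|\alpha|^2 . \]
\end{lemma}
\begin{proof}
There is no cross term, because $y_1$ and the coefficients of $B_\nu$ are even in $s$ while $y_2$ is odd. By~\eqref{eq:data},
\begin{equation}\label{eq:B}
B_\nu(y)=2\int(\dot y^2-y^2)\,ds+\eps^2\int\Bigl[\tfrac34(1-\cos2s)+\nu-\tfrac12+O(\nu\eps)\Bigr]y^2\,ds .
\end{equation}
The first term equals $4\pi\sum(n^2-1)|\hat y_n|^2$, so it ignores first harmonics. By~\eqref{eq:kernel} it is $\pi\eps^2/8+O(\eps^3)$ for $y_1$ and $3\pi\eps^2/8+O(\eps^3)$ for $y_2$. The integrals of $(1-\cos2s)\cos^2s$ and $(1-\cos2s)\sin^2s$ are $\pi/2$ and $3\pi/2$. The coefficients of $\pi\eps^2$ are therefore
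\[ \tfrac18+\tfrac38+\nu-\tfrac12=\nu\qquad\text{and}\qquad\tfrac38+\tfrac98+\nu-\tfrac12=\nu+1.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:long}
There exists $\xi_0\in(0,1)$ such that, for small $\eps$ and all $m\geq2$ with $\xi\leq\xi_0$,
\[ q_m(y)\geq\nu\bigl(\xi^2|\alpha|^2+\|g\|_{H^2}^2\bigr) \]
in the notation of~\eqref{eq:split}.
\end{proposition}
\begin{proof}
Suppose that $\xi\leq1$. For small $\eps$, Lemma~\ref{lem:ring} gives $B_\nu(y_*)\geq2\xi^2|\alpha|^2$, and~\eqref{eq:compare} gives $B_\nu(g)\geq-3\|g\|^2$. By~\eqref{eq:kernel} we have $\ddot y_*+y_*=O(\eps)|\alpha|$. The bilinear form associated with~\eqref{eq:B} thus satisfies
\[ |B_\nu(y_*,g)|=O(\eps+\xi^2)\,|\alpha|\,\|g\|\leq C\xi\,|\alpha|\,\|g\| \]
for some constant $C$. Combining~\eqref{eq:compare} and~\eqref{eq:gap},
\begin{align*}
\frac{q_m(y)}{\nu}=\frac{q_1(g)}{\nu}+B_\nu(y)
&\geq\frac{c_0}{\xi^2}\|g\|_{H^2}^2+2\xi^2|\alpha|^2-2C\xi|\alpha|\,\|g\|-3\|g\|^2\\
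&\geq\xi^2|\alpha|^2+\Bigl(\frac{c_0}{\xi^2}-C^2-3\Bigr)\|g\|_{H^2}^2 .
\end{align*}
Any $\xi_0<1$ with $\xi_0^2\leq c_0/(C^2+4)$ works.
\end{proof}

\subsubsection{Short Waves}

With $\xi_0$ fixed, the remaining modes behave as they do on a cylinder.

\begin{proposition}\label{prop:short}
There exists $c_1>0$ such that, for small $\eps$ and all $m\geq2$ with $\xi\geq\xi_0$,
\[ \eps^2q_m(y)\geq c_1\bigl(\|y\|_{H^2}^2+\xi^4\|y\|^2\bigr). \]
\end{proposition}
\begin{proof}
We have $\eps^2q_m=\eps^2q_1+\xi^2B_\nu$, so~\eqref{eq:limit} and~\eqref{eq:B} give
\[ \eps^2q_m(y)=2\pi\sum_nP(n,\xi)|\hat y_n|^2+O(\eps)\bigl(\|y\|_{H^2}^2+\xi^4\|y\|^2\bigr), \]
where
\[ P(n,\xi)=(n^2-1)(n^2-3)+2\xi^2(n^2-1)+\xi^4 . \]
Now $P(0,\xi)=(\xi^2-1)^2+2$ and $P(\pm1,\xi)=\xi^4$, while $P(n,\xi)\geq\frac3{16}n^4+\xi^4$ for $|n|\geq2$. For $\xi\geq\xi_0$, the symbol $P$ is therefore at least a fixed positive multiple of $1+n^4+\xi^4$. This absorbs the error when $\eps$ is small.
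\end{proof}

This completes the proof of Proposition~\ref{prop:coercive}, and with it the proof of Theorem~\ref{thm:main}.

\subsection{Factoring the First Mode on an Arbitrary Torus}\label{sec:hill}

Proposition~\ref{prop:compare} makes no thinness assumption, and it leaves $q_1$ as the only fourth-order form. We now show that $q_1$ also reduces to second order.

Let $S$ be any embedded critical torus of revolution without umbilics. Then $u=k_1-k_2$ is positive, because $k_2=0\leq k_1$ at the highest point of the profile. Let primes denote derivatives in the hyperbolic arclength $\ell$, where $d\ell=ds/r$, and put $\kappa=ru$ and $a=rk_1$. Define
\[ D\varphi=\varphi''-\frac{u'}{u}\varphi'+\kappa a\varphi,\qquad T=uD . \]
The Hill operator $T$ is self-adjoint on periodic functions for the inner product $(\varphi,\psi)=\int\varphi\psi\,u^{-2}d\ell$. Write $\lambda_0>\lambda_1\geq\lambda_2>\lambda_3\geq\cdots$ for its eigenvalues.

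\begin{theorem}\label{thm:hill}
The function $\mu=-u''-(\kappa^2/2-2\kappa b+\sigma r^2-4)u$ is constant on $S$. For displacements $f=r\varphi$ in mode one,
\[ q_1=\bigl(T\varphi,(T-\mu)\varphi\bigr). \]
Moreover $\lambda_1=\lambda_2=0$. Consequently, $q_1$ is positive modulo rigid motions if and only if $\lambda_3<\mu<\lambda_0$.
\end{theorem}
\begin{proof}
We have $q_1=\int\varphi M\varphi\,d\ell$, where $M\varphi=r^3L_1(r\varphi)$ is monic of order four and formally self-adjoint. The rigid motions give solutions $\varphi_1=b/r$ and $\varphi_2=zb/r+c$ of $M\varphi=0$. From $r'=rc$, $z'=rb$, $b'=ac$ and $c'=-ab$ we find
\[ \varphi_1'=uc,\qquad\varphi_2'=u(zc-rb). \]
It follows that their Wronskian is $-u$ and that $D\varphi_1=D\varphi_2=0$.

Let $D^*$ be the adjoint of $D$ for $d\ell$. The operator $M-D^*D$ is real, formally self-adjoint and of order at most three, hence of order at most two. It kills $\varphi_1$ and $\varphi_2$, so it equals $\beta D$ for some function $\beta$. Self-adjointness gives $\beta'=-\beta u'/u$, so $\beta=-\mu_0/u$ for a constant $\mu_0$. Thus
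\begin{equation}\label{eq:factor}
q_1=\int(D\varphi)^2\,d\ell-\mu_0\int\frac{\varphi D\varphi}{u}\,d\ell=\bigl(T\varphi,(T-\mu_0)\varphi\bigr).
\end{equation}

To identify $\mu_0$, integrate by parts to write $q_1=\int(\varphi''^2+E\varphi'^2+G\varphi^2)\,d\ell$. Equation~\eqref{eq:factor} gives $E=u''/u-2\kappa a+\mu_0/u$. On the other hand, by~\eqref{eq:L} and up to terms of order zero,
\[ q_1=\int\Bigl[(\Delta f)^2-\bigl(\tfrac52k_1^2-k_1k_2+\tfrac12k_2^2+\sigma\bigr)\dot f^2\Bigr]r\,ds,\qquad r\Delta f=\varphi''+2c\varphi'+(c^2-ab-1)\varphi . \]
Hence
\[ E=(2c^2+4ab+2)-\bigl(\tfrac52a^2-ab+\tfrac12b^2+\sigma r^2\bigr)=4-\tfrac52\kappa^2-\sigma r^2 . \]
Comparing the two expressions for $E$, with $a=\kappa+b$, gives $\mu_0=\mu$.

Wherever $b=0$ we have $k_1=u>0$, so the tangent of the profile always crosses the horizontal counterclockwise. The profile has turning number one, so $\varphi_1$ has exactly two zeros. Sturm's oscillation theorem then identifies the double eigenvalue $0$ of $T$ as $\lambda_1=\lambda_2$. In an orthonormal eigenbasis, $q_1$ has diagonal entries $\lambda_j(\lambda_j-\mu)$. These are positive for all $j\neq1,2$ exactly when $\lambda_3<\mu<\lambda_0$.
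\end{proof}

\section{Further Remarks}

\begin{remark}
By Lemma~\ref{lem:ring}, the values of $q_m$ on $y_1$ and $y_2$ are, to leading order, proportional to $(m^2-1)^2$ and $m^2(m^2-1)$. These are the in-plane and out-of-plane bending stiffnesses of a circular elastic ring.
\end{remark}

\begin{remark}
Adding a constraint preserves strict local minimality. The tori $T_v$ are therefore also strict local minimizers in the model that prescribes the total mean curvature together with area and volume.
\end{remark}

\begin{remark}\label{rem:gap}
We have not computed $v_0$. The numerical work in~\cite{Seifert,JSL} suggests that the family $T_v$ continues up to the Clifford torus, and that the global minimizer jumps from this family to a sickle-shaped one at an intermediate value of $v$. Such a jump would contradict Conjecture~\ref{conj}, and we have not proved that it occurs. The missing step is control of the family for moderate values of $R$. Proposition~\ref{prop:compare} and Theorem~\ref{thm:hill} do not require large $R$, so validated integration of the profile equation, in the spirit of~\cite{MM}, may be able to supply it.
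\end{remark}

\section*{Appendix}

We derive the operator $L$. Let $\II$ be the second fundamental form. Under a normal displacement $f$ the metric varies by $2f\,\II$, and
\begin{gather*}
\delta h=-\Delta f-|\II|^2f,\qquad
\delta|\II|^2=-2\langle\II,\nabla^2f\rangle-2\operatorname{tr}(\II^3)f,\\
(\delta\Delta)\psi=-2f\langle\II,\nabla^2\psi\rangle-2\,\II(\nabla f,\nabla\psi)+h\langle\nabla f,\nabla\psi\rangle-f\langle\nabla h,\nabla\psi\rangle .
\end{gather*}
The last formula uses the Codazzi equation. Since $\mE=\Delta h+h|\II|^2-h^3/2+\sigma h-p$, the operator $Lf=-\delta\mE$ is
\begin{equation}\label{eq:L}
\begin{split}
Lf={}&\bigl(\Delta+|\II|^2-\tfrac32h^2+\sigma\bigr)\bigl(\Delta+|\II|^2\bigr)f+2h\langle\II,\nabla^2f\rangle\\
&+2\,\II(\nabla f,\nabla h)-h\langle\nabla f,\nabla h\rangle+\bigl(2h\operatorname{tr}(\II^3)+2\langle\II,\nabla^2h\rangle+|\nabla h|^2\bigr)f .
\end{split}
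\end{equation}

\end{document}
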